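\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\jj}{\mathbf{j}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\crs}{cr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Lower bound on the number of knot types of closed orbits of flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for a smooth flow without fixed points on the three-sphere, the knot types of closed orbits grow at an exponential rate no smaller than the topological entropy. This is the sharp quantitative form of the theorem of Franks and Williams that positive entropy forces infinitely many knot types. We also show that there are $\exp((\pi\sqrt{2/3}+o(1))\sqrt K)$ Lorenz knots with crossing number at most $K$, matching the upper bound that comes from Young diagrams. The proof constructs knots on templates from twisting words, analogous to Sapir's words for geodesics on pairs of pants, and uses hyperbolic Dehn filling to recover the word from the knot.
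\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of results}
Let $\varphi$ be a flow on $S^3$. Let $\K_\varphi(T)$ be the set of knot types of closed orbits of period at most $T$, where knots are unoriented and taken up to ambient isotopy. Franks and Williams \cite{FW} proved in 1985 that a smooth flow with positive topological entropy has infinitely many knot types of closed orbits. Their theorem leaves the rate of growth open.

\begin{ques}\label{q:flows}
How fast does $\#\K_\varphi(T)$ grow, and is its growth governed by the entropy of $\varphi$?
\end{ques}

Such a flow has exponentially many closed orbits, but a single knot type can be repeated infinitely often among them \cite{Ghrist}. We show that repetitions do not affect the exponential rate. For an invariant set $\Lambda$, define $\K_\Lambda(T)$ using only the orbits in $\Lambda$.

\begin{theorem}\label{thm:basic}
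Let $\Lambda$ be a one-dimensional hyperbolic basic set of the flow $\varphi$ of a $C^{1+\alpha}$ vector field on $S^3$. Then
\[
\lim_{T\to\infty}\frac1T\log\#\K_\Lambda(T)=h_{top}(\varphi|_\Lambda).
\]
\end{theorem}

Together with Katok's horseshoe theorem, this answers Question \ref{q:flows}.

\begin{theorem}\label{thm:flows}
Let $\varphi$ be the flow of a nowhere vanishing $C^{1+\alpha}$ vector field on $S^3$, with $h_{top}(\varphi)>0$. Then
\[
\liminf_{T\to\infty}\frac1T\log\#\K_\varphi(T)\geq h_{top}(\varphi).
\]
\end{theorem}

The bound is sharp. For Axiom A flows the closed orbits themselves grow at rate $h_{top}(\varphi)$ \cite{BowenPer}, so equality holds. The absence of zeros is needed only for the version of the horseshoe theorem that we quote.

The most studied family of knotted orbits is that of the Lorenz template, whose closed orbits are coded by cyclic words in two letters. By a theorem of Ghys \cite{Ghys}, Lorenz knots are also the knots formed by closed orbits of the geodesic flow of the modular surface. We count them in each of the usual orderings.

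\begin{theorem}\label{thm:lorenz}
\leavevmode
\begin{enumerate}
\item Words of length at most $n$ represent $2^{(1+o(1))n}$ distinct Lorenz knots.
\item The number of Lorenz knots of crossing number at most $K$ is
\[
\exp\Big(\big(\pi\sqrt{2/3}+o(1)\big)\sqrt K\Big).
\]
The same formula counts Lorenz knots of genus at most $K/2$.
\item Closed modular geodesics of length at most $T$ represent $e^{(1+o(1))T}$ distinct knots.
\end{enumerate}
\end{theorem}

\subsection{Previous results}
Birman and Williams \cite{BW1,BW2} reduced the knot theory of hyperbolic sets to that of branched surfaces called templates; see \cite{GHS} for an account. Ghrist \cite{Ghrist} found templates that carry every link, and Clark and Hunton \cite{CH} extended the Franks--Williams theorem to minimal sets other than circles. Invariants such as genus and braid index show that infinitely many knots occur, but they take only polynomially many values on the orbits of period at most $T$ in a basic set. We know of no earlier exponential lower bound for the number of knot types, either for general flows or for the Lorenz template.

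The closest result to Theorem \ref{thm:flows} is due to Meiwes \cite{Meiwes}. Building on work of Katok \cite{Katok} and of Lima and Sarig \cite{LS}, he shows that there is a link of closed orbits in whose complement the \emph{homotopy classes} of closed orbits grow at a rate close to the entropy. That count needs the link to be held fixed, so it does not distinguish the knot types of individual orbits.

For Lorenz knots, the difficulty is the redundancy of the coding.

\begin{ques}
How many different knots do the Lorenz words represent?
\end{ques}

Birman and Kofman \cite{BK} and Dehornoy \cite{Deh} found symmetries that identify the knots of different words. Dehornoy also gave a less redundant coding by Young diagrams, from which the upper bound in Theorem \ref{thm:lorenz}(2) follows. Our lower bound says that the redundancy left in his coding does not change the exponent.

\subsection{Idea of proof}
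Our argument is analogous in outline to the one that Sapir \cite{Sapir} uses to construct exponentially many geodesics with quadratically many self-intersections. She codes curves on a pair of pants by words that record their twisting about the boundary, and selects a large family of words with bounded twisting. She then shows that a geodesic determines both its word and its pair of pants. Here the pair of pants becomes a template. The new difficulty is that a knot does not determine the template it lies on.
\begin{itemize}
\item In Section \ref{sec:model} we describe closed orbits by words. Repeating a subword amounts to twisting along an annulus (Lemma \ref{lem:twist}). We also construct orbits with generic linking numbers (Lemma \ref{lem:generic}), by a variant of the construction of Fried \cite{Fried} that Meiwes uses.
\item In Section \ref{sec:construct} we study words $c^mb_1c^mb_2\cdots c^mb_sc^m\tau$, in which the letters $b_i$ vary freely and $\tau$ has bounded length. A bounded amount of twisting makes four annuli visible in the hyperbolic geometry of the knot complement. The knot and the annuli together determine the $b_i$, up to a few choices.
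\item In Section \ref{sec:flows} we let each $b_i$ stand for a long piece of orbit, so that the twisting costs almost no entropy.
\item In Section \ref{sec:lorenz} we count the crossings of a Lorenz word by a sum of the same form as Sapir's intersection number for words.
\end{itemize}
Distinguishing twisted knots by hyperbolic Dehn filling is a familiar device; see \cite{Osoinach} for annulus twists. What we need from it is a bound on the twisting that is independent of the knot.

\section{A combinatorial model for closed orbits}\label{sec:model}

\subsection{Templates and words}
Let $G$ be a finite, strongly connected, directed graph. A \textbf{template} over $G$ is a branched surface $\T\subset S^3$ with a semiflow, built as follows. Each vertex $v$ gives a copy $I_v$ of $[0,1]$, called a branch line. Each edge $a$ from $v$ to $v'$ gives a strip. The strip leaves from a closed interval $I_a$ in the interior of $I_v$ and arrives on all of $I_{v'}$, and flowing along it defines an affine map $f:I_a\to I_{v'}$. The intervals $I_a$ are disjoint, and the strips arriving at a branch line are stacked one above another.

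For a path $w$ in $G$, let $I_w$ be the interval of points whose forward orbit begins by following $w$. Each primitive closed path $w$ is the itinerary of exactly one closed orbit, denoted $[w]$. A loop $w$ is \textbf{orientable} if $f^{|w|}$ is increasing on $I_w$. This holds whenever every edge occurs in $w$ an even number of times.

\begin{theorem}[Bowen \cite{BowenOne}, Birman--Williams \cite{BW2}; see \cite{GHS}]\label{thm:BW}
Let $\Lambda\subset S^3$ be a one-dimensional hyperbolic basic set. There is a template over a graph $G$, and a positive H\"older function $r$ on the space of bi-infinite paths in $G$, such that the flow on $\Lambda$ is conjugate to the suspension of the shift with roof function $r$. The closed orbit in $\Lambda$ with itinerary $w$ is isotopic to $[w]$.
\end{theorem}

The template is obtained by collapsing the stable direction. We can undo the collapse by \textbf{thickening} $\T$. Replace $I_v$ by the rectangle $I_v\times[0,1]$, and replace the strip $a$ by a flow box from $I_a\times[0,1]$ to $I_{v'}\times J_a$. Here the $J_a$ are disjoint intervals in the stacking order, and the return map is affine in each coordinate. The flow segments that follow a path $w$ then run from $I_w\times[0,1]$ to a rectangle $I_{v'}\times J_w$. Thickening and collapsing do not change the isotopy types of links of closed orbits.

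A link is \textbf{carried} by $\T$ if it is embedded in $\T$ and runs monotonically forward through the strips.

\begin{lem}\label{lem:carried}
A carried link whose components have distinct primitive cyclic itineraries $w_1,\dots,w_d$ is isotopic to $[w_1]\cup\dots\cup[w_d]$.
\end{lem}
\begin{proof}
Follow two points of the link on the same branch line until they take different strips. Their arcs do not cross on the way, so the order of the two points is determined by their itineraries. Hence the two links meet each branch line in the same order, and linear interpolation in each strip is an isotopy between them.
\end{proof}

\subsection{Roses}
A \textbf{rose} is a template with a single branch line $I$. We call its strips letters. The letters have a horizontal order, given by the $I_a$, and a vertical order, given by the $J_a$.

\begin{defi}
A letter is \textbf{central} if it is orientable and is neither first nor last in either order.
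\end{defi}

\begin{lem}\label{lem:induce}
Let $z$ be a loop at a vertex $v$ of $G$. Let $\A$ be a finite set of loops at $v$ that begin with $z$. Suppose that for each $a\in\A$, the path $z$ occurs in $az$ only as a prefix and as a suffix. Then there is a rose with alphabet $\A$ whose closed orbits are isotopic to the closed orbits of $\T$ with the concatenated itineraries. The two orders on a pair of letters do not depend on the rest of $\A$.
\end{lem}
\begin{proof}
In the thickening of $\T$, the first return map to $I_z\times[0,1]$ sends $I_{az}\times[0,1]$ affinely onto $I_z\times J_a$. The intervals $I_{az}$ are disjoint, because no $az$ is a prefix of another. So the corresponding flow boxes are disjoint away from $I_z\times[0,1]$, and the $J_a$ are disjoint. This is a thickened rose, and we collapse it.
\end{proof}

\subsection{Words and linking numbers}
Fix a rose with a central letter $c$.

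\begin{lem}\label{lem:generic}
Let $[u_1],\dots,[u_d]$ be distinct closed orbits, with $u_d=c$. Suppose that for each $i<d$ there is a word $v_i$ not containing $cc$, such that $cv_ic$ occurs in $u_i^\infty$ and $v_i$ does not occur in $u_j^\infty$ for $j>i$. Fix finitely many non-zero linear functionals on $\Q^d$. Then there is a primitive orientable word $t$ such that
\begin{itemize}
\item $t^\infty$ contains $c$ but not $cc$, and $[t]$ is none of the $[u_j]$;
\item none of the functionals vanishes on the vector $\big(\lk([t],[u_j])\big)_j$.
\end{itemize}
\end{lem}
\begin{proof}
Put $v_d=c$ and $\mathcal U=\bigcup_j[u_j]$, and work in the thickening. Let $\alpha_1,\alpha_2$ be the first and last letters vertically, and $\beta_1,\beta_2$ the first and last letters horizontally. Every $u_j$ contains $c$, so for large $N$ the word $z=\beta_1^N\beta_2$ occurs in no $u_j^\infty$. Thus the rectangle $R=I_z\times[0,1]$ misses $\mathcal U$, and so does every flow segment that meets $R$.

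Let $g$ be a word that begins with $z$. The flow segments that start in $I_{gz}\times[0,1]$ and follow $g$ form a connected family with endpoints in $R$. Closing any one of them up in $R$ gives a well-defined class
\[
\theta(g)\in H_1(S^3\setminus\mathcal U)=\Z^d .
\]
The coordinates here are linking numbers. If the itinerary of a closed orbit is a concatenation of such words, then its class is the sum of their classes.

We claim that the classes of the $4d$ words $z\alpha_pv_i\beta_q$ span $\Q^d$. Fix $i$, and choose $x_q\in I_{v_i\beta_qz}$ and $y_p\in J_{z\alpha_p}$ for $p,q\in\{1,2\}$. Let $Q_i$ be the rectangle with corners $(x_q,y_p)$. Its horizontal sides flow backward into $R$ along $z\alpha_p$, and its vertical sides flow forward into $R$ along $v_i\beta_q$. The four discs swept out in this way miss $\mathcal U$. Therefore
\[
[\partial Q_i]=\pm\sum_{p,q}(-1)^{p+q}\,\theta(z\alpha_pv_i\beta_q).
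\]
All orbits cross $Q_i$ in the same direction, so $|\lk(\partial Q_i,[u_j])|=\#(Q_i\cap[u_j])$. Since $c$ is central,
\[
I_{v_ic}\times J_c\subset Q_i\subset I_{v_i}\times[0,1].
\]
So this number is positive for $j=i$ and zero for $j>i$, which proves the claim.

Call the $4d$ words $g_1,\dots,g_{4d}$, and set
\[
t=(z\beta_1^{2M}z)\,g_1^{2n_1}\cdots g_{4d}^{2n_{4d}},\qquad n_k\geq1.
\]
This word is orientable, and $t^\infty$ contains $z$ and $c$ but not $cc$. Each $g_k$ contains $\beta_2$. So if $M$ is large, independently of the $n_k$, the cyclic word $t$ has a unique longest run of $\beta_1$, and is primitive. By the claim, each of our functionals evaluates on $[t]$ to a non-constant affine function of $(n_k)$. Choose the $n_k$ so that none of these functions vanishes.
\end{proof}

\begin{lem}\label{lem:tests}
Let $\B$ be a set of at least two letters other than $c$, and put $t_0=c$. There are primitive orientable words $t_1,t_2,t_3$, with no $cc$ in $t_1^\infty,t_2^\infty,t_3^\infty$, such that the orbits $[t_0],\dots,[t_3]$ are distinct and their linking numbers $l_{ik}$ satisfy the following.
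\begin{enumerate}
\item $l_{01}\neq0$, and the products $l_{01}l_{23}$, $l_{02}l_{13}$, $l_{03}l_{12}$ are pairwise distinct.
\item The function $\omega=l_{02}\lk(\cdot,[t_1])-l_{01}\lk(\cdot,[t_2])$ takes distinct values on the orbits $[ccb]$, $b\in\B$.
\end{enumerate}
\end{lem}
\begin{proof}
Lemma \ref{lem:generic} applies to the orbits $[ccb]$ followed by $[c]$, with $v=b$ for the orbit $[ccb]$. Use it first to choose $t_1$ with $l_{01}\ne0$. For $b\neq b'$, the difference $\omega([ccb])-\omega([ccb'])$ is then a non-zero linear functional of the linking vector of $[t_2]$. So we can choose $t_2$ such that (2) holds and $l_{02}\neq0$. Since $\omega$ is not identically zero, $[t_2]\neq[t_1]$.

Now apply Lemma \ref{lem:generic} to $[t_1],[t_2],[c]$, taking for $v_i$ a long subword of $t_i^\infty$ that lies between two occurrences of $c$. The differences of the three products in (1) are non-zero linear functionals of $(l_{13},l_{23},l_{03})$. This gives $t_3$.
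\end{proof}

\subsection{Twisting}\label{sec:twisting}
Let $A\subset S^3$ be an annulus. Cutting the exterior of $\partial A$ along $A$, and regluing after $j$ full turns, gives a homeomorphism $\Phi$ of that exterior. For a component $e$ of $\partial A$, let $\mu_e$ be its meridian and $\lambda_e$ the longitude cut out by $A$. Then $\Phi$ fixes $\lambda_e$ and changes $\mu_e$ by $\pm j\lambda_e$. So for a knot $K$ disjoint from $\partial A$, the exterior of $\Phi(K)$ is the Dehn filling of the exterior of $K\cup\partial A$ along slopes $\mu_e\pm j\lambda_e$. The cores of the filling become $\partial A$.

We will use annuli that run alongside closed orbits of a rose. Let $t$ be a primitive orientable word. The map $f^{|t|}:I_t\to I$ has a fixed point $p$ and a slope $\sigma>1$. Parametrize the flow segments that follow $t$ by their starting point $\xi\in I_t$ and a time $\vartheta\in[0,1]$. For $x\in I_t\setminus\{p\}$, the equation
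\[
\xi=p+(x-p)\sigma^{-\vartheta}
\]
defines a closed curve $E_t(x)$. It is a carried knot with itinerary $t$ if $x$ is close to $p$, or if $t$ is a single letter. The semiflow crosses it transversely and always in the same direction. Every orbit that starts strictly between $p$ and $x$ crosses it.

\begin{lem}\label{lem:twist}
Let $K$ be a closed orbit that does not meet $E=E_t(x)$ on the branch line. Let $A$ be a sufficiently thin annulus with core $E$, normal to the template. Then $j\geq1$ twists along $A$, in the direction of the flow, turn $K$ into a carried knot. Its itinerary is that of $K$, with $j$ circuits of $E$ inserted at each point of $K\cap E$.
\end{lem}
\begin{proof}
A thin neighborhood $B$ of $E$ in the strips that it follows is an annulus, and $K$ meets a thin product neighborhood of $B$ only in spanning arcs of $B$. We may take $\Phi$ to be supported in this product neighborhood, and to restrict to the $j$-th power of a Dehn twist on $B$. The images of the spanning arcs are disjoint, and they run forward $j$ extra times around $B$.
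\end{proof}

\section{Constructing distinct knots on a rose}\label{sec:construct}

This section proves the following theorem, from which all our lower bounds follow.

\begin{theorem}\label{thm:rose}
There is an absolute constant $m_*$ with the following property. Let $c$ be a central letter of a rose, and let $\B$ be a set of at least two letters that lie on the same side of $c$ in the horizontal order. Then there is a constant $C$ such that each $\bb=(b_1,\dots,b_s)\in\B^s$, $s\geq1$, has an associated primitive word
\[
w(\bb)=c^mb_1c^mb_2\cdots c^mb_s\,c^m\tau',\qquad m\leq m_*,\quad |\tau'|\leq C,
\]
and no knot type occurs as $[w(\bb)]$ for more than $Cs^{17}$ sequences $\bb\in\B^s$.
\end{theorem}

\subsection{Proof summary}
\begin{itemize}
\item A condition on linking numbers forces the JSJ decomposition of a link exterior to have a hyperbolic piece that separates all the components (Lemma \ref{lem:central}).
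\item After a bounded amount of twisting along four annuli, the boundary of the annuli is one of polynomially many links determined by the twisted knot (Proposition \ref{prop:special}).
\item The link formed by the knot and these eight curves determines a cyclic sequence of integers (Lemma \ref{lem:read}).
\item For the knots built in Section \ref{sec:build}, this sequence spells out $\bb$.
\end{itemize}
We use the JSJ decomposition of link exteriors, Thurston's hyperbolization theorem and Mostow--Prasad rigidity freely; see \cite{Budney}. In particular, the pieces, and the hyperbolic structures on them, are unique up to isotopy. A submanifold bounded by incompressible tori is one of the pieces if its interior is hyperbolic of finite volume.

\subsection{Links with a central piece}
\begin{defi}
An oriented link with at least four components is \textbf{well linked} if, for every partition of its components into two sets of size at least two, the matrix of linking numbers between the two sets has rank at least two.
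\end{defi}

In a well linked link, every component has non-zero linking number with some other component. A four-component link is well linked exactly when the three products in Lemma \ref{lem:tests}(1) are distinct.

\begin{lem}\label{lem:central}
The exterior of a well linked link is irreducible. It has a hyperbolic JSJ piece $P$ such that each component of $S^3\setminus P$ contains at most one component of the link.
\end{lem}
\begin{proof}
The linking numbers rule out a splitting sphere. Each side of a torus in $S^3$ has first homology $\Z$. So if the torus misses the link, the matrix of linking numbers between its two sides has rank at most one, and one side contains at most one component.

Direct each edge of the JSJ tree towards the side with more components, and let $P$ be a piece with no outgoing edge. Then each complementary region of $P$ contains at most one component. Suppose $P$ is Seifert fibered. Choose two regions that contain components, and join their boundaries by a vertical annulus in $P$. A regular neighborhood of the annulus and the two regions is bounded by a torus and contains exactly two components. This is impossible, so $P$ is hyperbolic.
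\end{proof}

We call $P$ the \textbf{central piece}. For the rest of this section, $A_0,\dots,A_3$ are disjoint annuli whose oriented cores $E_0,\dots,E_3$ form a well linked link, with linking numbers $l_{ik}$. Let $E_i^\pm$ be the boundary curves of $A_i$, oriented parallel to $E_i$, and let $\partial A$ be the ordered oriented link formed by all eight.

\begin{lem}\label{lem:nine}
If a knot $K$ has non-zero algebraic intersection number with each $A_i$, then $K\cup\partial A$ is well linked.
\end{lem}
\begin{proof}
The hypothesis says that $\lk(K,E_i^+)\neq\lk(K,E_i^-)$ for all $i$. Partition the components into sets $S,S'$ of size at least two. If both sets involve at least two of the indices $0,\dots,3$, we can choose two indices from each so that all four are different. The corresponding $2\times2$ minor is non-zero.

Otherwise we may assume $S\subset\{K,E_i^+,E_i^-\}$. Choose $k\neq i$ with $l_{ik}\neq0$. If $K\in S$, take the minor whose rows are $K$ and one of $E_i^\pm$, and whose columns are $E_k^+,E_k^-$. If $K\notin S$, take the minor with rows $E_i^+,E_i^-$ and columns $K,E_k^+$. In both cases it is non-zero.
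\end{proof}

\subsection{The twisted knot determines the annuli}
The \textbf{normalized length} $\hat L(\varsigma)$ of a slope $\varsigma$ on a cusp is its length on a flat cross-section scaled to have area one. Two slopes on the same cusp have intersection number at most $\hat L(\varsigma)\hat L(\varsigma')$. We need the following uniform version of Thurston's Dehn filling theorem.

\begin{theorem}[Hodgson--Kerckhoff \cite{HK}; see also \cite{FPS}]\label{thm:HK}
For every $\epsilon>0$ there is an $L_0$ with the following property. Suppose that at most eight cusps of an orientable finite-volume hyperbolic $3$-manifold are filled along slopes of normalized length at least $L_0$. Then the result is hyperbolic, and the link of cores is isotopic to a union of disjoint simple closed geodesics of length less than $\epsilon$.
\end{theorem}

Fix $\epsilon$ smaller than the Margulis constant, and an integer $L_0$ as in the theorem. For a knot $K_*$, the \textbf{thin tori} are the boundaries of the components of the $\epsilon$-thin parts of the hyperbolic JSJ pieces of its exterior. They are disjoint, and their union is well defined up to isotopy.

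Let $\mathcal S(K_*)$ be the set of isotopy classes of ordered oriented links in $S^3\setminus K_*$ obtained as follows. For each of the eight labels $(i,\pm)$, choose a different thin torus, and choose on it an oriented essential simple closed curve whose linking number with a parallel copy on the torus is $\lk(E_i^+,E_i^-)$.

Let $K(\jj)$ denote the result of twisting a knot $K$ along each $A_i$ a total of $j_i$ times, in a direction fixed in advance. Write $\crs$ for crossing number.

\begin{prop}\label{prop:special}
Put $j_*=2L_0^2+3$.
\begin{enumerate}
\item $\#\mathcal S(K_*)\leq C(1+\crs(K_*))^8$, where $C$ depends only on the four numbers $\lk(E_i^+,E_i^-)$.
\item If $K$ has non-zero algebraic intersection number with each $A_i$, then $\partial A\in\mathcal S(K(\jj))$ for some $\jj\in\{1,\dots,j_*\}^4$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The exterior of $K_*$ has a triangulation with $O(1+\crs(K_*))$ tetrahedra. This bounds its Gromov norm, and hence the total volume of its hyperbolic pieces \cite{Soma}. By the Margulis lemma, there are $O(1+\crs(K_*))$ thin tori. A torus in $S^3$ has a homology basis whose two elements are null-homologous on its two sides. In this basis, the $(p,q)$ curve has linking number $\pm pq$ with a parallel copy. Only finitely many coprime pairs have a given product, and (1) follows.

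(2) By Lemmas \ref{lem:central} and \ref{lem:nine}, the link $K\cup\partial A$ has a central piece $P$. For a component $e\subset\partial A_i$, let $W_e$ be the closed complementary region of $P$ that contains $e$, and put $\Sigma_e=\partial W_e$. After removing a collar from $P$, we may assume that $\Sigma_e$ lies in the interior of the link exterior.

\textbf{Step 1: $e$ is parallel to a curve on $\Sigma_e$.} Let $X$ be the exterior of $\partial A$. It is irreducible, and $A_i\cap X$ is incompressible in it, because $l_{ik}\neq0$ for some $k\ne i$. The torus $\Sigma_e$ is also incompressible in $X$. Indeed, it has no compressing disc inside $W_e$, since it is incompressible in the exterior of $K\cup\partial A$ and $K$ misses $W_e$. A compressing disc outside $W_e$ would give a sphere separating $e$ from $E_k^+$.

So we can isotope $A_i$ in $X$ until every circle of $A_i\cap\Sigma_e$ is essential in both surfaces. There is at least one such circle, since $\Sigma_e$ separates the two boundary curves of $A_i$. The part of $A_i$ next to $e$ is then an annulus $F_e\subset W_e$ that joins $\lambda_e$ to an essential curve $\bar\lambda_e\subset\Sigma_e$. It misses $K$, because $W_e$ does.

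\textbf{Step 2: the effect of filling.} The exterior of $K(\jj)$ is obtained by filling each $e\subset\partial A_i$ along $\mu_e\pm j_i\lambda_e$. Twisting along $F_e$ shows that this filling replaces $W_e$ by a homeomorphic copy, glued back by $\pm j_i$ Dehn twists about $\bar\lambda_e$. The annulus $F_e$ survives the filling. So the core of the filling is isotopic, inside the new copy of $W_e$, to $\bar\lambda_e$, by an isotopy that takes the framing $\lambda_e$ to the framing given by $\Sigma_e$.

If $W_e$ is not a solid torus, then it is the exterior of a non-trivial knot, and its boundary is incompressible.

If $W_e$ is a solid torus, let $\bar\mu_e$ be its meridian. The intersection number $\Delta$ of $\bar\mu_e$ and $\bar\lambda_e$ is non-zero, because $e$ links a curve outside $W_e$. Regluing $W_e$ fills $P$ along $\bar\mu_e\pm j_i\Delta\bar\lambda_e$. The slopes given by two values $j,j'$ have intersection number $|j-j'|\Delta^2\geq|j-j'|$. Hence at most $L_0^2+1$ values give a slope of normalized length less than $L_0$.

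\textbf{Step 3: the choice of $\jj$.} Each $j_i$ affects two cusps of $P$. So we can choose $j_i\in\{1,\dots,j_*\}$ such that all the filling slopes have normalized length at least $L_0$. Let $P'$ be the union of $P$ with those reglued $W_e$ that are solid tori. By Theorem \ref{thm:HK}, $P'$ is hyperbolic, and these solid tori are isotopic to distinct components of its $\epsilon$-thin part. The boundary of $P'$ is incompressible on both sides, since the remaining regions are either unchanged or non-trivial knot exteriors. Thus $P'$ is a JSJ piece of the exterior of $K(\jj)$.

Each $\Sigma_e$ now bounds a Margulis tube or a cusp of $P'$, so these are eight different thin tori. By Step 2, $\partial A$ is isotopic to a union of curves on them with the required framings.
\end{proof}

\subsection{The link determines a sequence}
Assume now that $l_{01}\neq0$, and put
\[
\omega=l_{02}\lk(\cdot,E_1^+)-l_{01}\lk(\cdot,E_2^+).
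\]
Let $N_0$ be a regular neighborhood of $A_0$, and fix a co-orientation of $A_0$. Suppose an oriented knot $K$ meets $N_0$ in a non-empty set of arcs, each crossing $A_0$ once and positively. Close up each arc of $K\setminus N_0$ inside $N_0$, and evaluate $\omega$ on it. Since $\omega(E_0)=0$, the value does not depend on how the arc is closed up. Let $\Omega(K)$ be the cyclic sequence of these values.

\begin{lem}\label{lem:read}
Let $K$ and $K'$ be two such knots. Suppose an orientation-preserving homeomorphism $h$ of $S^3$ preserves each oriented component of $\partial A$ and takes $K$ to $K'$, respecting orientations. Then $\Omega(K)=\Omega(K')$.
\end{lem}
\begin{proof}
Let $X$ be the exterior of $\partial A$, and let $\chi$ be the algebraic intersection number with $A_0$. Up to sign, $\chi=\lk(\cdot,E_0^+)-\lk(\cdot,E_0^-)$. So $h$ preserves both $\chi$ and $\omega$.

Let $W\supset N_0$ be a region that is bounded by a torus and misses $A_1,A_2,A_3$. Then $\chi$ vanishes on loops outside the interior of $W$. Since $l_{01}\neq0$, the curve $E_0$ generates $H_1(W;\Q)$, so $\omega$ vanishes on loops in $W$. By van Kampen's theorem there is a homomorphism $\rho_W$ from $\pi_1(X)$ to the free group $\langle x,y\rangle$, given by
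\[
\gamma\mapsto x^{\chi(\gamma)}\ \text{ on } \pi_1(X\cap W),\qquad
\gamma\mapsto y^{\omega(\gamma)}\ \text{ on } \pi_1(\overline{X\setminus W}).
\]
Both $\chi$ and $\omega$ vanish on the region between $\partial N_0$ and $\partial W$. So up to conjugation $\rho_W=\rho_{N_0}$, and we call this homomorphism $\rho$.

Let $P$ be the central piece of $E_0\cup\dots\cup E_3$, where we use regular neighborhoods of the $A_i$ as tubular neighborhoods. We get $X$ from the exterior of this link by attaching four copies of (pair of pants)${}\times S^1$ along incompressible tori. So $P$ is a JSJ piece of $X$. The JSJ graph is a tree, so $P$ is the only piece that has $E_0^+,E_1^+,E_2^+$ in three different complementary regions. Therefore $h|_X$ can be isotoped to preserve $P$, and with it the complementary region $W$ that contains $A_0$. It follows that $\rho\circ h_*$ is conjugate to $\rho$.

Finally, if $\Omega(K)=(\omega_1,\dots,\omega_n)$, then $\rho(K)$ is conjugate to $xy^{\omega_1}\cdots xy^{\omega_n}$. The conjugacy class of this element determines the cyclic sequence of exponents.
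\end{proof}

\subsection{Building the words}\label{sec:build}
Let $c$ and $\B$ be as in Theorem \ref{thm:rose}. By symmetry we may assume that $\B$ lies to the right of $c$. Take $t_1,t_2,t_3$ from Lemma \ref{lem:tests}, and let $p_i\in I$ be the point with itinerary $t_i^\infty$.

Let $D$ be the union of $I_{cc}$ and the flow segments that start in $I_{ccc}$ and follow $c$. It deformation retracts onto $[c]$. For $b\in\B$, let $D_b$ be the union of the flow segments that start in $I_{ccbcc}$ and follow $ccb$. Put $Z=D\cup\bigcup_bD_b$. Every point of the compact set $Z$ flows into $I_{cc}$, so $Z$ misses $[t_1],[t_2],[t_3]$.

Let $E_0=E_c(x_0)$, where $x_0$ is the right endpoint of $I_{ccc}$. Then $E_0\subset D$. The point $x_0$ is not periodic, and an orbit crosses $E_0$ exactly where its forward itinerary is $ccc$ followed by a letter to the right of $c$.

For $i=1,2,3$, choose disjoint tubular neighborhoods of the $[t_i]$ that miss $Z$. Choose points $x_i^-<p_i<x_i^+$ in $I_{t_it_i}$ so close to $p_i$ that the curves $E_{t_i}(x_i^\pm)$ are embedded and parallel to $[t_i]$ in these neighborhoods. Choose them generically, so that these curves contain no periodic point of the branch line. Take $n$ so large that $I_{t_i^n}\subset(x_i^-,x_i^+)$ for each $i$. Fix $b_0\in\B$ and put
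\[
\tau=b_0t_1^nb_0t_2^nb_0t_3^nb_0,\qquad
K_\bb=[\,c^3b_1c^3b_2\cdots c^3b_s\,c^3\tau\,].
\]
The word $\tau$ contains no $cc$. So the cyclic word for $K_\bb$ has exactly one gap of more than one letter between its runs $ccc$, and it is primitive.

At the start of the subword $t_i^n$, the orbit $K_\bb$ passes through $(x_i^-,x_i^+)$. It departs from the itinerary $t_i^\infty$ before the end of $\tau ccc$, so the side of $p_i$ on which it passes does not depend on $\bb$. Let $E_i$ be the curve $E_{t_i}(x_i^\pm)$ on that side.

Fix $s$. Let $A_i$ be an annulus with core $E_i$, normal to the template, and thin enough for Lemma \ref{lem:twist} to apply to every $K_\bb$ with $\bb\in\B^s$. The numbers $\lk(E_i^+,E_i^-)$ do not depend on $s$. By Lemmas \ref{lem:carried} and \ref{lem:tests}, the cores form a well linked link with $l_{01}\neq0$. Each $K_\bb$ crosses each $A_i$ at least once, and always in the same direction. Co-orient $A_0$ in this direction.

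\begin{lem}\label{lem:words}
Let $\jj\in\{1,\dots,j_*\}^4$, and twist in the direction of the flow.
\begin{enumerate}
\item $K_\bb(\jj)$ is isotopic to a closed orbit $[c^mb_1\cdots c^mb_sc^m\tau']$, where $m=3+j_0$ and $|\tau'|$ is bounded independently of $s$ and $\bb$.
\item $\Omega(K_\bb(\jj))=\big(\omega([ccb_1]),\dots,\omega([ccb_s]),*\big)$ for some integer $*$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The orbit $K_\bb$ crosses $E_0$ once in each run $ccc$, and nowhere else. Apart from the segment that follows $cc\tau$, it lies in $Z$. So it crosses $E_1,E_2,E_3$ only along that segment, and only a bounded number of times. Since $x_i^\pm\in I_{t_it_i}$, the forward itinerary at such a crossing does not begin with $cc$.

By Lemma \ref{lem:twist}, twisting lengthens each run $ccc$ to $c^m$, and inserts boundedly many cyclic permutations of the $t_i$. These insertions break no run and create no new $cc$. The new itinerary therefore has the stated form, and is primitive for the same reason as before. Now apply Lemma \ref{lem:carried}.

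(2) Consider the arc of $K_\bb$ between two consecutive crossings with $E_0$ that contains the letter $b_i$. The twists do not change it outside $N_0$. It consists of a flow segment in $D_{b_i}$ together with two paths in $D$. The orbit $[ccb_i]$ belongs to the same connected family of segments, all of which have their endpoints in $I_{cc}$. On loops in $Z$, the function $\omega$ agrees with the one in Lemma \ref{lem:tests}, and it vanishes on $H_1(D)$. So its value on the closed-up arc is $\omega([ccb_i])$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rose}}
Put $m_*=3+j_*$. For each $\bb\in\B^s$, choose $\jj=\jj(\bb)$ by Proposition \ref{prop:special}(2), and let $w(\bb)$ be the word given by Lemma \ref{lem:words}(1).

Fix a knot $K_*$ that occurs as some $[w(\bb)]$. In a fixed generic projection of the rose, any two passages through strips cross a bounded number of times. Hence $\crs(K_*)=O(s^2)$, and $\#\mathcal S(K_*)=O(s^{16})$.

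For each $\bb$ that gives this knot type, choose an ambient isotopy taking $K_\bb(\jj(\bb))$ to $K_*$. It gives an orientation of $K_*$, and it takes $\partial A$ to an element of $\mathcal S(K_*)$. If two sequences give the same orientation and the same element, then their twisted knots are related by a homeomorphism as in Lemma \ref{lem:read}. So they have the same cyclic sequence $\Omega$. By Lemmas \ref{lem:words}(2) and \ref{lem:tests}(2), $\Omega$ determines $\bb$ once we say which of its $s+1$ entries is the last. Thus $K_*$ arises from at most $2(s+1)\#\mathcal S(K_*)=O(s^{17})$ sequences. \qed

\section{Lower bound for flows}\label{sec:flows}

We now pass from roses to arbitrary templates, and from letters to arbitrary blocks.

\begin{prop}\label{prop:blocks}
Let $\T$ be a template over $G$. Let $U$ be a finite set of at least two loops at a vertex $v$, such that different sequences of elements of $U$ have different concatenations. Suppose some path $y$ in $G$ occurs in none of these concatenations.

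Then for every $\delta>0$ and all large $n$, there are at least $(\#U)^{(1-\delta)n}$ closed orbits of $\T$ with distinct knot types, whose itineraries have the following form. Each is a concatenation of between $(1-\delta)n$ and $n$ elements of $U$, and of other loops at $v$ whose total length is at most $\delta n$.
\end{prop}
\begin{proof}
Choose $u\in U$ and a loop $p$ at $v$ that contains $y$. Put $z=pu^Np$, where $N$ is even and $|u^N|\geq2|p|$. This loop is orientable. It has no period smaller than $|p|$, for otherwise $y$ would occur in $u^N$.

Let $w$ be a concatenation of elements of $U$ with $|w|\geq|z|$. We claim that $z$ occurs in $zwz$ only at the two ends. Any other occurrence overlaps at most one of the end copies, and neither of its two copies of $p$ can lie inside $w$. So it is a shift of an end copy by less than $|p|$. This would give $z$ a period smaller than $|p|$, which proves the claim. Thus Lemma \ref{lem:induce} applies to any finite set of loops of the form $zw$.

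The five loops $zu^{2|z|+2i}$, $0\leq i\leq4$, are orientable. At most four of them are first or last, among the five, in one of the two orders. Let $c$ be one that is not. It is central in every rose that has these five loops among its letters.

Let $k$ be large. Consider the rose whose letters are these five loops and the $(\#U)^k$ loops $zu_1\cdots u_k$ with $u_i\in U$. At least half of the latter lie on the same side of $c$; let $\B$ be this set. For large $s$, Theorem \ref{thm:rose} gives at least
\[
\frac{(\#\B)^s}{Cs^{17}}\geq\Big(\frac{(\#U)^k}{4}\Big)^s
\]
knot types. Each is represented by a concatenation of $ks$ elements of $U$ and of other loops. For large $s$, the other loops have total length at most $(|z|+m_*|c|+1)s$, where $|c|$ is the length of $c$ in $G$. This coefficient does not depend on $k$. So the proposition follows by fixing $k$ large in terms of $\delta$ and taking $s=\lfloor n/k\rfloor$.
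\end{proof}

\begin{prop}\label{prop:roof}
Let $\T$ be a template over $G$, and measure periods of closed orbits by a positive H\"older roof function $r$. Let $h$ be the entropy of the suspension flow. Then closed orbits of period at most $T$ represent $e^{(h+o(1))T}$ knot types.
\end{prop}
\begin{proof}
There are $e^{(h+o(1))T}$ closed orbits of period at most $T$ \cite{BowenPer}. This gives the upper bound, and we may assume $h>0$.

Fix $0<h'<h$ and a large $T_0$. An orbit of period at most $T_0$ has an itinerary of length $O(T_0)$. So there are more than $e^{h'T_0}+1$ loops of period at most $T_0$ that have the same base vertex and the same length $\ell$. Discard one of them, and call the rest $U$. At most $\ell(\#U)^{n+1}$ paths of length $n\ell$ occur in concatenations of elements of $U$, while $G$ has at least $(\#U+1)^n$ such paths. Hence some path does not occur, and Proposition \ref{prop:blocks} applies.

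Since $r$ is H\"older, there is a constant $C_0$, independent of $T_0$, such that any orbit follows an element of $U$ in time at most $T_0+C_0$. The orbits given by Proposition \ref{prop:blocks} therefore have period at most $n(T_0+C_0+\delta\max r)$. So the lower exponential growth rate of knot types is at least
\[
\frac{(1-\delta)h'T_0}{T_0+C_0+\delta\max r}.
\]
Let $\delta\to0$, then $T_0\to\infty$, and then $h'\to h$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:basic} and \ref{thm:flows}]
Theorem \ref{thm:basic} follows from Theorem \ref{thm:BW} and Proposition \ref{prop:roof}. For Theorem \ref{thm:flows} we use Katok's horseshoe theorem for flows, in the form given by \cite[Theorem 4]{Meiwes}. It says that a $C^{1+\alpha}$ flow without fixed points on a closed $3$-manifold, with positive entropy, has horseshoes whose entropy is arbitrarily close to that of the flow. These horseshoes are one-dimensional hyperbolic basic sets, so Theorem \ref{thm:basic} applies to each of them.
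\end{proof}

\section{Counting Lorenz knots}\label{sec:lorenz}

The Lorenz template is a rose with two orientable letters $L$ and $R$, where $I_L$ lies to the left of $I_R$. Theorem \ref{thm:lorenz}(1) is Proposition \ref{prop:roof} with $r=1$. For the other parts we recall the following facts from \cite{BW1}.

If $w$ is primitive of length $n\geq2$, then $[w]$ is the closure of a positive permutation braid on $n$ strands. Two strands cross exactly when one follows $L$, the other follows $R$, and the first lands to the right of the second. If $X(w)$ is the number of crossings and $g$ is the genus of $[w]$, then $2g=X(w)-n+1$. Also,
\begin{equation}\label{eq:genus}
2g\leq\crs([w])\leq X(w).
\end{equation}

\subsection{Upper bounds}
We recall the argument with Young diagrams from \cite{Deh}. The crossings of the braid form a Young diagram, with a row for each $L$-strand and a column for each $R$-strand. This diagram determines the braid. Its first row and column have $n-1$ cells in all, so deleting them leaves a diagram with $2g$ cells.

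If the first row is longer than the second, a Markov destabilization removes its last cell. The same holds for columns. So the knot is determined by the smaller diagram. There are therefore at most $p(2g)$ Lorenz knots of genus $g$, where $p$ is the partition function. Hardy and Ramanujan showed that $\log p(K)\sim\pi\sqrt{2K/3}$. With \eqref{eq:genus}, this gives the upper bounds in part (2). The upper bound in part (3) is the prime geodesic theorem.

\subsection{A crossing number for words}
Write the cyclic word $w$ as $L^{a_1}R^{b_1}\cdots L^{a_t}R^{b_t}$, and form the periodic continued fractions
\[
x_i=[b_i;a_{i+1},b_{i+1},\dots],\qquad x_i'=[a_i;b_i,a_{i+1},\dots].
\]
For $x,x'>1$, put $\kappa(x,x')=\#\{k\geq1: 1<x'-k<x\}$. Note that $\kappa(x,x')\leq\min(x,x')$.

\begin{lem}\label{lem:cross}
$X(w)=t^2+\sum_{i,j}\kappa(x_i,x_j)+\sum_{i,j}\kappa(x_i',x_j')$.
\end{lem}
\begin{proof}
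Label the point with itinerary $R^{n_0}L^{n_1}R^{n_2}\cdots$, $n_0\geq0$, by the number $[n_0;n_1,n_2,\dots]$. This preserves the order on the branch line. The $L$-strands land at the points $x_i$ and $1/(x_i'-k)$, where $1\leq k<a_i$. The $R$-strands land at the points $1/x_j'$ and $x_j-k$, where $1\leq k<b_j$. Now count the pairs in which the $L$-strand lands further right.
\end{proof}

Up to $O(t^2)$, the first sum is $\sum_{i,j}\min(b_i,b_j)=\sum_i(2i-1)b_{(i)}$, where $b_{(1)}\geq b_{(2)}\geq\cdots$ are the exponents in decreasing order. This is the form of Sapir's intersection number for words \cite{Sapir}. To get the sharp constant, we keep the exact formula and distribute the exponents according to the Gauss measure
\[
d\gamma=\frac{dx}{x(1+x)\log2}\quad\text{on }(1,\infty).
\]
This measure is invariant and mixing for $x\mapsto1/\{x\}$, with entropy $2\int\log x\,d\gamma=\pi^2/(6\log2)$ \cite{Bill}. Put
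\[
H=\frac{\pi^2}{3\log2},\qquad Q=\frac{\pi^2}{6\log^22},\qquad\text{so that}\qquad \frac H{\sqrt Q}=\pi\sqrt{2/3}.
\]
Summing a telescoping series gives $\int\kappa(x,x')\,d\gamma(x')=\log(1+x)/\log 2-1$. Moreover
\[
\int_1^\infty\frac{\log(1+x)}{x(1+x)}\,dx=\frac{\pi^2}6-\mathrm{Li}_2\Big(\frac12\Big)=\frac{\pi^2}{12}+\frac{\log^22}2 .
\]
Therefore
\begin{equation}\label{eq:Q}
1+2\iint\kappa\,d\gamma\,d\gamma=Q.
\end{equation}

\subsection{Proof of Theorem \ref{thm:lorenz}}
It remains to prove the lower bounds in (2) and (3). Apply the Shannon--McMillan--Breiman theorem and the ergodic theorem to the square of the Gauss map, noting that $x^{2/3}$ is $\gamma$-integrable. We get a constant $M$ and, for large $\ell$, sets $U_\ell$ of words $L^{a_1}R^{b_1}\cdots L^{a_\ell}R^{b_\ell}$ with the following properties.
\begin{itemize}
\item $\#U_\ell\geq e^{(H-o(1))\ell}$ as $\ell\to\infty$.
\item Every word in $U_\ell$ satisfies $\sum_i(a_i^{2/3}+b_i^{2/3})\leq M\ell$.
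\item Fix a finite string of digits. Its frequencies at the odd and at the even positions of $(a_1,b_1,\dots,a_\ell,b_\ell)$ both tend to the $\gamma$-measure of its cylinder, uniformly over $U_\ell$, as $\ell\to\infty$.
\end{itemize}
The set $U_\ell$ is finite, and a long run of $L$ occurs in no concatenation of its elements. A concatenation determines its factors, since each factor has exactly $2\ell$ runs. So Proposition \ref{prop:blocks} applies, and we take $\delta=1/\ell$. In what follows, $o(1)$ refers to $\ell\to\infty$, uniformly over all $n$ that are large enough in terms of $\ell$.

We obtain at least $e^{(H-o(1))n\ell}$ words $w$ with distinct knot types. Each has $t=(1+o(1))n\ell$. Consider the probability measures
\[
\nu=\frac1t\sum_i\delta_{x_i},\qquad \nu'=\frac1t\sum_i\delta_{x_i'}.
\]
By the third property, they converge weakly to $\gamma$ as $\ell\to\infty$. Their moments of order $2/3$ are uniformly bounded. This follows from the second property, the subadditivity of $a\mapsto a^{2/3}$, and the bound $\delta n$ on the length of the other loops.

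The function $\kappa$ is continuous almost everywhere for $\gamma\times\gamma$, and $\kappa^{4/3}\leq(xx')^{2/3}$. So it is uniformly integrable for the measures $\nu\times\nu$ and $\nu'\times\nu'$, and its integrals converge to $\iint\kappa\,d\gamma\,d\gamma$. Lemma \ref{lem:cross} and \eqref{eq:Q} now give
\[
X(w)\leq(Q+o(1))(n\ell)^2 .
\]
Given $\eta>0$, fix a large $\ell$ and take $n=\lfloor\ell^{-1}\sqrt{K/(Q+\eta)}\rfloor$. For large $K$, we get at least
\[
\exp\Big(\frac{H-\eta}{\sqrt{Q+\eta}}\sqrt K\Big)
\]
distinct knots with $X(w)\leq K$. By \eqref{eq:genus}, they have crossing number at most $K$ and genus at most $K/2$. Letting $\eta\to0$ proves (2).

Finally, Ghys's correspondence \cite{Ghys} identifies $[w]$ with the knot of the modular geodesic obtained by substituting the two standard unipotent matrices for $L$ and $R$. The larger eigenvalue of the resulting matrix is $\prod_ix_ix_i'$. The function $\log x$ is also uniformly integrable for $\nu$ and $\nu'$, so this geodesic has length
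\[
2\sum_i(\log x_i+\log x_i')=\Big(4\int\log x\,d\gamma+o(1)\Big)t=(H+o(1))\,n\ell .
\]
Our words represent at least $e^{(H-o(1))n\ell}$ knots, and this proves (3). \qed

\end{document}
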